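\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\epi}{\twoheadrightarrow}

\title{Infinite presentability, condensation and distinct primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bieri, Cornulier, Guyot and Strebel proved that a finitely generated group is of extrinsic condensation if one of its epimorphisms onto $\Z$ splits over no finitely generated subgroup. Their proof depends on the existence of uncountably many varieties of groups. We give a short proof that uses the Chinese remainder theorem instead. It shows in addition that such groups, among them all infinitely presented metabelian groups, are infinitely independently presentable. We also simplify their construction of an infinitely presented group of Cantor--Bendixson rank~1.
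\end{abstract}

\maketitle

\section{Introduction}

In \cite{Neu37}, B.~H.~Neumann exhibits a two-generator group with infinitely many relators, none of which follows from the others. By discarding sets of long relators one obtains a continuum of groups as close to it as one likes. Other proofs of infinite presentability yield no such relators. This is so for those based on the theorem of Bieri and Strebel \cite[Thm.~A]{BiSt78} that an epimorphism from a finitely presentable group onto $\Z$ splits over a finitely generated subgroup.

Bieri, Cornulier, Guyot and Strebel \cite{BCGS14} showed that a finitely generated group violating this conclusion is nevertheless a condensation point in the space of marked groups. They also found an infinitely presented group that is very far from being one. The aim of this paper is to give simpler proofs of these two theorems. In both cases the simplification comes from working at several primes.

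\subsection{Covers and independent families}
A \emph{cover} of a group $G$ is an epimorphism $H\epi G$; we call it finitely presentable if $H$ is. A family of normal subgroups is \emph{independent} if no member lies in the subgroup generated by the others. The following notions are those of \cite{BCGS14}.

\begin{definition}
A finitely generated group $G$ is
\begin{itemize}
\item of \emph{extrinsic condensation} if the kernel of each finitely presentable cover $H\epi G$ contains uncountably many normal subgroups of $H$;
\item \emph{infinitely independently presentable} (INIP) if the kernel of some cover $F\epi G$, with $F$ free of finite rank, is generated by an infinite independent family of normal subgroups of $F$.
\end{itemize}
\end{definition}

\subsection{Condensation groups}
Let $\pi\colon G\epi\Z$ be an epimorphism. Take $\tau\in\pi^{-1}(1)$ and subgroups $U\le B\le\ker\pi$ with $\tau U\tau^{-1}\le B$. The HNN-extension
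\begin{equation}\label{hnn}
E(B,U,\tau)=\langle B,y\mid yuy^{-1}=\tau u\tau^{-1}\ \ (u\in U)\rangle
\end{equation}
maps to $G$ by the inclusion of $B$ and $y\mapsto\tau$. If this map is an isomorphism for some $B$ and $\tau$, then $\pi$ \emph{splits over} $U$. The splitting is \emph{ascending} if $B=U$ or $B=\tau U\tau^{-1}$.

\begin{theorem}[proved in \S\ref{mainproof}]\label{main}
Let $G$ be a finitely generated group with an epimorphism $\pi\colon G\epi\Z$ that splits over no finitely generated subgroup. Then $G$ is of extrinsic condensation, and hence an infinitely presented condensation group. Moreover, $G$ is INIP.
\end{theorem}

Apart from its last sentence, this is \cite[Thm.~1.7]{BCGS14}. As in that paper, it combines with classical results on the geometric invariant to give the following.

\begin{corollary}[proved in \S\ref{metab}]\label{cormet}
For a finitely generated centre-by-metabelian group, the following properties are equivalent: being infinitely presented, being INIP, being of extrinsic condensation, being a condensation group.
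\end{corollary}

The equivalence with INIP answers the first question of \cite[Problem~1.12]{BCGS14}. We do not settle the second, which asks for minimal presentations.

\subsection{Cantor--Bendixson rank 1}
Put $\Lambda=\Z[1/6]$ and consider Abels' group
\[
A=\left\{\begin{pmatrix}1&*&*&*\\0&6^a&*&*\\0&0&6^b&*\\0&0&0&1\end{pmatrix}\;\middle|\; a,b\in\Z,\ *\in\Lambda\right\}.
\]
Write $e_{ij}(r)$ for the elementary matrix with entry $r$ in position $(i,j)$. The subgroup $Z=e_{14}(\Lambda)$ is central in $A$.

\begin{theorem}[proved in \S\ref{cbproof}]\label{cb}
The nilpotent-by-abelian group $A/e_{14}(\Z[1/2])$ is infinitely presented and has Cantor--Bendixson rank~$1$.
\end{theorem}

The existence of such a group is \cite[Thm.~1.5]{BCGS14}.

\subsection{Earlier work}
The proof of Theorem~\ref{main} in \cite{BCGS14} has three steps. The first approximates $G$ by HNN-extensions with free kernels. The second invokes the theorem of Adian, Olshanskii and Vaughan-Lee \cite{Adj70,Ols70,VaL70}, by which a non-abelian free group has a continuum of fully characteristic subgroups. The third transfers these subgroups to any group that maps onto such a free group.

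We keep the first step, which is due to \cite{BiSt78} and \cite[Thm.~6.1]{BCGS14}, and prove it as Proposition~\ref{chain}. The other two are replaced by the elementary Lemma~\ref{primes}. Instead of seeking a continuum of subgroups in a single free kernel, we take one abelian quotient of prime exponent from each kernel, with a new prime each time. Independent families are obtained from direct sums in \cite[\S4.1]{BCGS14} as well, but there the sums come from the Schur multiplier.

The plan behind Theorem~\ref{cb} is also that of \cite{BCGS14}: find two Pr\"ufer groups in a finitely presentable group of Abels' type, and divide out one of them. There both belong to the same prime, and they are distinguished as $p$-adic eigenlines of an extra automorphism of a group of $5\times5$ matrices. Here one is a $2$-group and the other a $3$-group, so neither the automorphism nor the $p$-adic analysis is needed.

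\section{Preliminaries}\label{prelim}

For a countable group $H$, let $\NN(H)\subset 2^H$ be the compact metrizable space of its normal subgroups. The space of marked groups is $\GG_m=\NN(F_m)$, where $F_m$ is free of rank $m$ and $R$ stands for $F_m/R$. A point is a \emph{condensation point} if all its neighbourhoods are uncountable. It has \emph{Cantor--Bendixson rank $1$} if it is a non-isolated point with a neighbourhood in which all other points are isolated. Neither property depends on the marking \cite[Lem.~1.3]{CGP07}.

If $H$ is finitely presentable, the kernel of any epimorphism from a finitely generated group onto $H$ is the normal closure of a finite set \cite{Neu37}. In particular, a marking of $H$ identifies $\NN(H)$ with an open subset of $\GG_m$.

A group $G=F_m/R$ of extrinsic condensation is infinitely presented, since otherwise the identity map would be a finitely presentable cover. It is also a condensation group. Indeed, every neighbourhood of $R$ contains all normal subgroups between $P$ and $R$, where $P$ is the normal closure of some finite subset of $R$; now apply the definition to $F_m/P\epi G$.

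We write $[g,h]=ghg^{-1}h^{-1}$, and $K^p$ for the subgroup generated by the $p$-th powers in a group~$K$.

\section{Splittings and metabelian condensation groups}

\subsection{Independent families from distinct primes}

\begin{lemma}\label{primes}
Let $K_1\le K_2\le\cdots$ be normal subgroups of a group $H$, with union $K$, and let $p_1,p_2,\dots$ be distinct primes. Suppose that $K/K_n$ maps onto $\Z/p_n\Z$ for every $n$. Then $K$ is generated by an infinite independent family of normal subgroups of $H$, and it contains at least $2^{\aleph_0}$ normal subgroups of $H$.
\end{lemma}

\begin{proof}
The subgroup $L_n=K_n[K,K]K^{p_n}$ is normal in $H$, and by hypothesis $M_n=K/L_n$ is a non-zero abelian group of exponent $p_n$. Each element of $K$ lies in all but finitely many $L_n$, so the projections define a homomorphism
\[
\theta\colon K\longrightarrow\bigoplus\nolimits_n M_n .
\]
Given $k\in K$ and $n$, the Chinese remainder theorem provides a power of $k$ that has the same $n$-th coordinate as $k$ and all other coordinates zero. Hence $\theta$ is onto.

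The subgroups $N_n=\theta^{-1}(M_n)=\bigcap_{j\ne n}L_j$ are normal in $H$. For a non-empty set $J$ of indices, the $N_n$ with $n\in J$ generate $\theta^{-1}(\bigoplus_{n\in J}M_n)$. So the $N_n$ are independent and generate $K$, and different sets $J$ give different normal subgroups.
\end{proof}

\subsection{Approximation by HNN-extensions}

\begin{proposition}\label{chain}
Let $G$ and $\pi$ be as in Theorem~\ref{main}, and let $H\epi G$ be a finitely presentable cover. Its kernel $K$ is the union of an ascending chain of subgroups $K_n$, normal in $H$, such that every $K/K_n$ is a non-trivial free group.
\end{proposition}

\begin{proof}
Choose $t\in H$ with image $1$ in $\Z$, and a finite set $S\subset H$ with image $0$, such that $S\cup\{t\}$ generates $H$. Let $F$ be the free group on $S\cup\{t\}$ and $R$ the kernel of $F\epi H\epi G$. Denote the images of $t$ and $t^ist^{-i}$ in $G$ by $\tau$ and $s_i$. For $n\ge1$ put
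\[
B_n=\langle s_i\mid s\in S,\ -n\le i\le n\rangle,\qquad
U_n=\langle s_i\mid s\in S,\ -n\le i<n\rangle ,
\]
and let $E_n=E(B_n,U_n,\tau)$ be as in \eqref{hnn}. The map $F\epi G$ factors as
\[
F\xrightarrow{\ \varphi_n\ }E_n\xrightarrow{\ \lambda_n\ }G,
\]
where $\varphi_n(t)=y$, $\varphi_n(s)=s_0$, and $\lambda_n$ is the natural map. For $|i|\le n$ we have $\varphi_n(t^ist^{-i})=s_i$, so $\varphi_n$ is onto. Set $R_n=\ker\varphi_n$.

The $R_n$ ascend, because the inclusion $B_n\le B_{n+1}$ extends to a homomorphism $E_n\to E_{n+1}$ that carries $\varphi_n$ to $\varphi_{n+1}$. Their union is $R$. Indeed, any $r\in R$ has exponent sum zero in $t$, so for some $n$ it is a word in the $t^ist^{-i}$ with $|i|\le n$. Then $\varphi_n(r)$ lies in $B_n\cap\ker\lambda_n=1$.

The group $R/R_n\cong\ker\lambda_n$ is normal in $E_n$ and meets $B_n$ trivially. It therefore acts freely on the Bass--Serre tree of $E_n$, and is free \cite[I.3.3, Thm.~4]{Ser80}. It is non-trivial, since $\pi$ does not split over the finitely generated group $U_n$.

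Finally, the kernel of $F\epi H$ is the normal closure of a finite subset of $R$, so it lies in some $R_{n_0}$. Take for $K_n$ the image of $R_{n_0+n}$ in $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
Let $H\epi G$ be a finitely presentable cover. A non-trivial free group maps onto $\Z/p\Z$ for every prime $p$, so Lemma~\ref{primes} applies to the chain of Proposition~\ref{chain}. Thus $G$ is of extrinsic condensation, and by Section~\ref{prelim} it is an infinitely presented condensation group. Taking $H$ free shows that $G$ is INIP.\qed

\begin{remarks}
(a) Each $K/K_n$ has infinite rank, for otherwise $K=K_m$ for some $m$. So we also recover the assertion of \cite[Cor.~6.3]{BCGS14} that $G$ is \emph{largely related}: the kernel of every finitely presentable cover has a non-abelian free quotient.

(b) Let $G$ be any finitely generated group, and suppose that for infinitely many primes $p$ the kernel of every finitely presentable cover maps onto $\Z/p\Z$. Then $G$ is INIP and of extrinsic condensation. To see this, enumerate the kernel $K$ of such a cover, and apply Lemma~\ref{primes} with $K_n$ the normal closure of its first $n$ elements. In particular, all largely related groups are INIP.
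\end{remarks}

\subsection{Metabelian groups}\label{metab}
We quote the classical results used for the same purpose in \cite{BCGS14}. Let $M$ be a finitely generated metabelian group, $\Sigma\subset\operatorname{Hom}(M,\R)$ its geometric invariant, and $\Sigma^c$ the complement of $\Sigma$.
\begin{enumerate}
\item If $M$ is infinitely presented, then $\Sigma^c$ contains a line through $0$ \cite[Thm.~A(ii)]{BiSt80}.
\item The set $\Sigma^c$ is a finite union of rational polyhedral cones \cite[Thm.~E]{BiGr84}.
\item An epimorphism $\pi\colon M\epi\Z$ has an ascending splitting over a finitely generated subgroup if and only if $\pi$ or $-\pi$ lies in $\Sigma$ \cite[Prop.~4.3]{BNS87}.
\item If $G$ is finitely generated, $G'$ is nilpotent of class at most $2$ and $G/G''$ is finitely presentable, then $G$ satisfies the maximal condition on normal subgroups \cite[Thm.~5.7]{BiSt80}.
\end{enumerate}

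\begin{proof}[Proof of Corollary~\ref{cormet}]
Let $G$ be finitely generated and centre-by-metabelian, and put $M=G/G''$.

Suppose that $M$ is infinitely presented. By (1) and (2), $\Sigma^c\cap-\Sigma^c$ contains a non-zero rational point. By (3), some $\pi\colon M\epi\Z$ has no ascending splitting over a finitely generated subgroup. Such a splitting amounts to a finitely generated subgroup of the kernel whose conjugates by the powers of $\tau$, or of $\tau^{-1}$, ascend and exhaust the kernel. This passes to quotients, so $G\epi M\epi\Z$ has no such splitting either. It has no non-ascending splitting, because $G$ contains no non-abelian free subgroup. By Theorem~\ref{main}, $G$ has all four properties.

Suppose that $M$ is finitely presentable. By (4), the central subgroup $G''$ is finitely generated and $\NN(G)$ is countable. So $G$ is finitely presentable and has a countable neighbourhood in $\GG_m$. Hence it has none of the four properties.
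\end{proof}

\section{Abels' group over $\Z[1/6]$ and Cantor--Bendixson rank 1}

\subsection{Two properties of $A$}

\begin{lemma}\label{fp}
The group $A$ is finitely presentable.
\end{lemma}

Results of this kind are due to Abels \cite{Abe79} over $\Z[1/p]$, and to Lyul'ko and Strebel over more general rings; see \cite[\S1.2]{SR}. We include a direct proof, by Abels' method of contraction, in \S\ref{fpproof}. The next lemma is a variant of \cite[Lem.~3.5]{BCGS14}.

\begin{lemma}\label{normal}
A normal subgroup $N$ of $A$ that is not contained in $Z$ contains $e_{14}(I)$ for some non-zero ideal $I$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\bar g$ denote the upper left $3\times3$ block of $g\in A$. The last column identifies the kernel $C$ of $g\mapsto\bar g$ with $\Lambda^3$. Then $Z=\Lambda\times0\times0$, and $[g,c]=(\bar g-1)c$ for $c\in C$.

If some $c\in N\cap C$ has $c_j\neq0$ with $j\in\{2,3\}$, then $N$ contains $[e_{1j}(r),c]=e_{14}(rc_j)$ for all $r\in\Lambda$. Otherwise $N\cap C\le Z$, and any $g\in N\smallsetminus Z$ has $\bar g\ne1$. Then $(\bar g-1)\Lambda^3$ is a non-zero $\Lambda$-submodule of $Z$ contained in $N$.
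\end{proof}

\subsection{Proof of Theorem~\ref{cb}}\label{cbproof}
Identify $Z$ with $\Lambda$. By Lemma~\ref{fp}, the set
\[
\VV=\{N\in\NN(A)\mid e_{14}(1)\in N,\ e_{14}(1/3)\notin N\}
\]
is open in the space of marked groups. Let $N\in\VV$. The subgroup $(N\cap Z)/\Z$ of
\[
\Lambda/\Z=\Z[1/2]/\Z\ \oplus\ \Z[1/3]/\Z
\]
has no element of order $3$, so $N\cap Z\le\Z[1/2]$. As $\Z[1/2]$ contains no non-zero ideal of $\Lambda$, Lemma~\ref{normal} gives $N\le Z$. Therefore $\VV$ consists exactly of the subgroups
\[
\Z<\tfrac12\Z<\tfrac14\Z<\cdots\qquad\text{and their union }\ \Z[1/2].
\]
Each $2^{-n}\Z$ is isolated, being the only member of $\VV$ that contains $2^{-n}$ but not $2^{-n-1}$. These subgroups converge to $\Z[1/2]$, which thus has Cantor--Bendixson rank~$1$. The chain also shows that $\Z[1/2]$ is not the normal closure of a finite set, so $A/\Z[1/2]$ is infinitely presented. It is nilpotent-by-abelian because $A$ is triangular.\qed

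\subsection{Proof of Lemma~\ref{fp}}\label{fpproof}
Let $D\cong\Z^2$ be the diagonal subgroup of $A$. The relations of $D$, together with
\begin{gather}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad d\,e_{ij}(r)\,d^{-1}=e_{ij}(6^{w_{ij}(d)}r),\label{r1}\\
[e_{ij}(r),e_{jl}(s)]=e_{il}(rs),\qquad [e_{ij}(r),e_{kl}(s)]=1\quad(j\ne k,\ i\ne l),\label{r2}
\end{gather}
define $A$, since they allow every word to be collected into the form $d\prod e_{ij}(r_{ij})$. Here the weights of $d=\operatorname{diag}(1,6^a,6^b,1)$ are
\[
w_{12}=-a,\quad w_{13}=-b,\quad w_{23}=a-b,\quad w_{24}=a,\quad w_{34}=b,\quad w_{14}=0.
\]
Among the five positions other than $14$, all pairs except $\{12,24\}$ and $\{13,34\}$ have linearly independent weights. Call these eight pairs \emph{good}.

For each of the five positions take a copy $X_{ij}=\{x_{ij}(r)\}$ of $\Lambda$, and form $X_{ij}\rtimes D$ according to \eqref{r1}. As $w_{ij}$ maps $D$ onto $\Z$, this group is isomorphic to $\langle x,h\mid hxh^{-1}=x^6\rangle\times\Z$. Amalgamate the five groups over $D$, and impose \eqref{r2} with $r=s=1$ for the good pairs. The resulting group $\Gamma$ is finitely presentable and maps to $A$ by $x_{ij}(r)\mapsto e_{ij}(r)$. To obtain an inverse map, it suffices to define $x_{14}(r)\in\Gamma$ so that all of \eqref{r1} and \eqref{r2} hold.

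\smallskip
\emph{Good pairs.} For a good pair, \eqref{r2} holds when $r,s\in\Z$, because the commutator of the two generators commutes with both. Some element of $D$ makes both weights as large as we please, so conjugation reduces the case $r,s\in\Lambda$ to this one.

\smallskip
\emph{The other two pairs.} Put $x=x_{12}(r)$, $y=x_{23}(s)$, $z=x_{34}(t)$, and
\[
u=[x,y]=x_{13}(rs),\qquad v=[y,z]=x_{24}(st).
\]
Since $x$ commutes with $z$, and $v$ commutes with $u$ and $z$, we have
\[
xvx^{-1}=[uy,z]=uvu^{-1}[u,z]=[u,z]\,v .
\]
Thus $[x_{12}(r),x_{24}(st)]=[x_{13}(rs),x_{34}(t)]$. Define $x_{14}(r)=[x_{13}(r),x_{34}(1)]$. Taking first $t=1$ and then $s=1$ gives
\begin{equation}\label{two}
x_{14}(rs)=[x_{12}(r),x_{24}(s)]=[x_{13}(r),x_{34}(s)]\qquad(r,s\in\Lambda).
\end{equation}

\emph{The elements $x_{14}(r)$ are central.} Each of $X_{12},X_{24}$ commutes with each of $X_{13},X_{34}$. So all four centralize one of the two commutators in \eqref{two}. The group $D$ does too, as $w_{12}+w_{24}=0$. Conjugation by an element of $X_{23}$ fixes $x_{24}(s)$ and multiplies $x_{12}(r)$ by an element of $X_{13}$, which commutes with both; hence it fixes their commutator.

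Finally, a commutator with central values is multiplicative in each argument, so $x_{14}(r+s)=x_{14}(r)x_{14}(s)$. All the relations now hold, and $\Gamma\cong A$.\qed

\end{document}
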